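\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cruc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\rest}{\mathord{\restriction}}

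\title{Square bracket relations, long chains and Martin's axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $\mathfrak b\not\to[\aleph_1]^3_{\aleph_0}$. So Martin's axiom refutes every square bracket relation for triples of reals with an uncountable goal, whatever the size of the continuum. We show that it also implies $\theta\not\to[\aleph_1]^2_{\aleph_0}$ for all $\theta<2^{\aleph_0}$.

For pairs on the continuum we find the exact threshold. Over a model of $\GCH+\square_{\aleph_m}$, where $2\le m<\omega$, every ccc extension satisfying $\MA_{\aleph_m}$ satisfies $\aleph_{m+1}\not\to[\aleph_1]^2_{\aleph_0}$. Over a suitable such model, some ccc extension satisfies $\MA_{<\aleph_m}$ and $2^{\aleph_0}=\aleph_{m+1}\to[\aleph_1]^2_{k,2}$ for all finite $k$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

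Problem 15(a) of Erd\H{o}s and Hajnal \cite{EH} asks whether $2^{\aleph_0}\not\to[\aleph_1]^2_3$. Under CH the answer is yes. Using large cardinals, Shelah showed that the answer may be no \cite{Sh276}, treated all finite exponents \cite{Sh288}, and later managed with a Mahlo cardinal for pairs \cite{Sh546}. His recent paper \cite{Sh1258} uses no large cardinal, keeps the continuum small, and obtains the positive relation strictly below the continuum. It also announces a continuation for exponents above $2$.

The forcing in \cite{Sh1258} is a ccc iteration with very special iterands. We ask whether it has to be special, and what a model for larger exponents must avoid. The negative relations known in ZFC are tied to the index of the aleph. Todorcevic proved $\aleph_1\not\to[\aleph_1]^2_{\aleph_1}$ and $\aleph_2\not\to[\aleph_1]^3_{\aleph_0}$ \cite{To87,To94}, and Todorcevic and Zhang recently proved $\aleph_3\not\to[\aleph_1]^4_{\aleph_0}$ \cite{TZ}. Here the exponent stays $2$ or $3$, however large the cardinal is.

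For Martin's axiom the results are as follows (the notation is in \ref{arrow}).

\begin{theorem}\label{main}
Assume $\MA$. \underline{Then}:
\begin{enumerate}[(1)]
\item $2^{\aleph_0}\not\to[\aleph_1]^3_{\aleph_0}$;
\item $\theta\not\to[\aleph_1]^2_{\aleph_0}$ for every $\theta<2^{\aleph_0}$;
\item if the universe is a ccc extension of $\mathbf L$ and $\aleph_2<2^{\aleph_0}<\aleph_{\omega_1}$, then $2^{\aleph_0}\not\to[\aleph_1]^2_{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
$\MA$ implies that $2^{\aleph_0}=\mathfrak b$, a regular cardinal. So (1) follows from Theorem \ref{triples}. Part (2) follows from Conclusion \ref{below}. In (3) we have $2^{\aleph_0}=\kappa^+$ with $\kappa\ge\aleph_2$ and $\cf(\kappa)\ne\aleph_1$, so Theorem \ref{threshold}(1) applies.
\end{proof}

Part (1) is a case of a ZFC theorem, which also covers uncountable and singular $\lambda$.

\begin{theorem}\label{triples}
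We have $\theta\not\to[\lambda^+]^3_{\aleph_0}$ in each of the following cases.
\begin{enumerate}[(A)]
\item $\lambda=\lambda^{<\cf(\lambda)}$, and some sequence of length $\theta$ in ${}^{\cf(\lambda)}\lambda$ is increasing modulo bounded sets. For instance, $\lambda=\aleph_0$ and $\theta=\mathfrak b$.
\item $\lambda=\aleph_0$, and there is a strictly increasing chain of length $\theta$ in $\mathcal P(\omega)/\mathrm{fin}$, or a Q-set of cardinality $\theta$.
\item $\lambda=\aleph_\omega$ is strong limit and $\theta=2^{\lambda}<\aleph_{\omega_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \ref{osc} and \ref{examples}.
\end{proof}

Part (3) is a case of the first half of the next theorem. The second half shows that the amount of $\MA$ used cannot be reduced.

\begin{theorem}\label{threshold}
Assume $\GCH$ and $\kappa\ge\aleph_2$.
\begin{enumerate}[(1)]
\item If $\square_\kappa$ holds and $\cf(\kappa)\neq\aleph_1$, \underline{then} every ccc extension satisfying $\MA_\kappa$ satisfies $\kappa^+\not\to[\aleph_1]^2_{\aleph_0}$.
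\item Suppose that $\kappa$ is regular and $|\alpha|^{\aleph_0}<\kappa$ for all $\alpha<\kappa$. \underline{Then}, after a $({<}\kappa^+)$-complete forcing of cardinality $\kappa^+$, some ccc forcing gives $\MA_{<\kappa}$ and $2^{\aleph_0}=\kappa^+\to[\aleph_1]^2_{k,2}$ for every finite $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \ref{succ} and \ref{pos}.
\end{proof}

The preliminary forcing in (2) preserves $\GCH$ and $\square_\kappa$, so the two parts concern the same kind of ground model. For $\kappa=\aleph_2$, part (2) gives $\MA_{\aleph_1}+2^{\aleph_0}=\aleph_3\to[\aleph_1]^2_3$ with no large cardinal.

Thus the relation $\theta\to[\partial]^2_{k,2}$ with $\theta<2^{\aleph_0}$, as in \cite{Sh1258}, is incompatible with $\MA_\theta$. A model for the announced higher exponents can contain no chain modulo finite of the relevant length. Todorcevic asked whether $\aleph_2\not\to[\aleph_1]^2_{\aleph_0}$ is equivalent to the failure of CH (\cite[Question 10.3.9]{To07}, repeated in \cite{TZ}); we show that it follows from $\MA_{\aleph_2}$.

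We do not construct a model of a positive relation for triples with small continuum. We also do not decide the relation for pairs under $\MA$ when $2^{\aleph_0}$ is weakly inaccessible or is the successor of a cardinal of cofinality $\aleph_1$, such as $\aleph_2$.

As for methods, \S1 uses Todorcevic's idea of counting oscillations (see \cite{To89}, and \cite{VW} for three reals). The new point is that neither the chain nor the given subset of it has to be unbounded. The forcing in \S2 resembles the uniformization of ladder systems \cite{DS}, and \S3 uses Todorcevic's function $\rho$. In \S4 we use the Erd\H{o}s--Rado ramification, together with two ideas of Shelah: iterating with restricted memory, and splitting a condition so that only two colours are needed \cite{Sh276,Sh1258}.

\subsection{Preliminaries}

\begin{definition}\label{arrow}
(1) $\theta\to[\partial]^n_\sigma$ means that every $c:[\theta]^n\to\sigma$ omits a value on $[W]^n$ for some $W\in[\theta]^\partial$.

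(2) $\theta\to[\partial]^n_{\sigma,d}$ means that every such $c$ takes at most $d$ values on $[W]^n$ for some $W\in[\theta]^\partial$.

(3) A function $c:[X]^2\to\omega$ is \emph{strong} when it maps $[W]^2$ onto $\omega$ for every uncountable $W\subseteq X$.
\end{definition}

For infinite $\partial$, the relation $\theta\not\to[\partial]^n_{\aleph_0}$ implies $\theta\not\to[\partial]^{m}_{k,k-1}$ for all finite $m\ge n$ and $k\ge2$.

\begin{notation}
Stronger conditions are smaller. $\MA_\theta$ is Martin's axiom for $\theta$ dense sets, and $\MA_{<\kappa}$ means $\MA_\theta$ for all $\theta<\kappa$.
\end{notation}

The following forcing is used in both \S2 and \S3.

\begin{definition}\label{grid}
Let $D\subseteq I\times J$. We call the members of $I$ \emph{rows} and those of $J$ \emph{columns}. Let $K\subseteq[I]^2\times[J]^2$; its members are called \emph{conflicts}.

A partial function $p$ from $D$ to $\omega$ \emph{realizes} $(\{x,y\},\{\sigma,\tau\})$ when
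\[p(x,\sigma)=p(y,\sigma)\quad\text{and}\quad p(x,\tau)=p(y,\tau),\]
all four values being defined. Let $\bbP_K$ be the set of finite partial functions from $D$ to $\omega$ that realize no conflict, ordered by reverse inclusion.
\end{definition}

\begin{observation}\label{uniform}
(1) For $(x,\sigma)\in D$, the conditions defined at $(x,\sigma)$ are dense.

(2) Every uncountable subset of $\bbP_K$ has an uncountable subset $\mathcal A$ which is \emph{uniform}. This means that the rows and columns occurring in each $p\in\mathcal A$ can be listed as $\langle x^p_a:a<n\rangle$ and $\langle\sigma^p_b:b<m\rangle$ so that:
\begin{itemize}
\item the sets of rows form a $\Delta$-system, and so do the sets of columns;
\item each member of a root has the same position in all the lists;
\item the partial function $(a,b)\mapsto p(x^p_a,\sigma^p_b)$ does not depend on $p$.
\end{itemize}

(3) For $p\ne q$ in a uniform set, $p\cup q$ is a function. If it realizes a conflict $(\{x,y\},\{\sigma,\tau\})$, then one of the following holds, up to renaming:
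\begin{enumerate}[(i)]
\item $\sigma,\tau$ are in the root, $x=x^p_a$ and $y=x^q_{a'}$ for some $a,a'$;
\item $x,y$ are in the root, $\sigma=\sigma^p_b$ and $\tau=\sigma^q_{b'}$ for some $b,b'$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1) use a value not yet used, and for (2) use the $\Delta$-system lemma.

For (3), note that $p$ and $q$ agree on the product of the roots, so $p\cup q$ is a function. If all of $x,y,\sigma,\tau$ occurred in $p$, then $p$ itself would realize the conflict; likewise for $q$. So one of the four occurs only in $p$, and one occurs only in $q$. These cannot be a row and a column, since $p\cup q$ would be undefined at that place. If they are the two rows, both columns occur in $p$ and in $q$, which gives (i). If they are the two columns, we get (ii).
\end{proof}

\section{Triples}

\begin{hypothesis}\label{hyp1}
\begin{enumerate}[(a)]
\item $\lambda$ is infinite and $\tau\le\lambda$ is regular.
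\item $x_\alpha\in{}^\tau\lambda$ for $\alpha<\theta$, and $T=\{x_\alpha\rest i:\alpha<\theta,\ i<\tau\}$ has cardinality at most $\lambda$.
\item $S\subseteq T\times T$, and $F(\alpha,\beta)=\{i<\tau:(x_\alpha\rest i,x_\beta\rest i)\in S\}$.
\item For $\alpha\neq\beta$, the set $F(\alpha,\beta)$ is bounded in $\tau$ iff $\alpha<\beta$.
\end{enumerate}
\end{hypothesis}

\begin{claim}\label{osc}
Hypothesis \ref{hyp1} implies $\theta\not\to[\lambda^+]^3_{\aleph_0}$.
\end{claim}

\begin{proof}
For $F,F'\subseteq\tau$ put
\[N(F,F')=\{\min(F'\setminus(i+1)):i\in F\text{ and }F'\not\subseteq i+1\}.\]
Write $\otp(N(F,F'))=\omega\cdot\xi+n(F,F')$ with $n(F,F')<\omega$. Let $h:\omega\to\omega$ take each value infinitely often. For $\alpha<\beta<\gamma$ define
\[c(\alpha,\beta,\gamma)=h\bigl(n(F(\alpha,\beta),F(\beta,\gamma))\bigr).\]

Let $W\subseteq\theta$ have order type $\lambda^+$. Call $(F,F')$ \emph{frequent} when $W$ contains $\lambda^+$ pairwise disjoint triples $\alpha<\beta<\gamma$ with $F(\alpha,\beta)=F$ and $F(\beta,\gamma)=F'$.

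\medskip\noindent$(\ast)_1$ Among any $\lambda^+$ pairwise disjoint triples from $W$, there are $\lambda^+$ which give the same pair $(F,F')$. In particular a frequent pair exists.

[Why? For $\alpha<\beta$ the set $F(\alpha,\beta)$ is determined by $(x_\alpha\rest i,x_\beta\rest i)$, for any $i$ above it. So it has at most $\lambda$ possible values.]

\medskip\noindent$(\ast)_2$ Let $(F,F')$ be frequent, with $F\cup F'\subseteq i<\tau$. Then $(F\cup E,F')$ is frequent for some non-empty $E\subseteq[i,\tau)$. Also $(F,F'\cup E')$ is frequent for some non-empty $E'\subseteq[i,\tau)$.

[Why? Choose witnesses $(\alpha_\xi,\beta_\xi,\gamma_\xi)$ for $\xi<\lambda^+$, with $\gamma_\xi<\alpha_\zeta$ whenever $\xi<\zeta$, and with $(x_{\alpha_\xi}\rest i,x_{\beta_\xi}\rest i,x_{\gamma_\xi}\rest i)$ independent of $\xi$. As $|T|\le\lambda$, there is $\xi_0$ such that each proper initial segment of $x_{\beta_{\xi_0}}$ is extended by $x_{\beta_\zeta}$ for $\lambda^+$ many $\zeta$.

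Let $\xi>\xi_0$ be arbitrary. Since $\alpha_\xi>\beta_{\xi_0}$, there is $j\ge i$ in $F(\alpha_\xi,\beta_{\xi_0})$. Choose $\zeta>\xi$ with $x_{\beta_\zeta}\rest j=x_{\beta_{\xi_0}}\rest j$. The triple $(\alpha_\xi,\beta_\zeta,\gamma_\zeta)$ is increasing, and
\[F(\alpha_\xi,\beta_\zeta)\cap i=F,\qquad j\in F(\alpha_\xi,\beta_\zeta),\qquad F(\beta_\zeta,\gamma_\zeta)=F'.\]
As $\xi$ was arbitrary, we get $\lambda^+$ pairwise disjoint such triples, and $(\ast)_1$ gives $E$.

For $E'$, choose $\xi_0$ in the same way for the $x_{\gamma_\zeta}$. Take $j\ge i$ in $F(\beta_\xi,\gamma_{\xi_0})$, and use the triples $(\alpha_\xi,\beta_\xi,\gamma_\zeta)$.]

\medskip
Apply the two halves of $(\ast)_2$ in turn. From a frequent pair $(F,F')$ we get a frequent pair $(F\cup E,F'\cup E')$, where $E$ and $E'$ are non-empty, $E$ lies above $F\cup F'$, and $E'$ lies above $E$. In the new pair, every member of the first set is below some member of the second. If $(F,F')$ already had this property, then
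\[N(F\cup E,F'\cup E')=N(F,F')\cup\{\min E'\},\]
so $n$ grows by exactly $1$. Repeating, we see that $n$ takes all large enough values on frequent pairs. Hence $c$ maps $[W]^3$ onto $\omega$.
\end{proof}

\begin{claim}\label{examples}
Hypothesis \ref{hyp1} can be satisfied in each case of Theorem \ref{triples}.
\end{claim}

\begin{proof}
In (A), take $\tau=\cf(\lambda)$ and the given sequence. Let $S$ consist of the pairs $(s,t)$ of the same successor length $i+1$ with $s(i)\ge t(i)$. For a chain in $\mathcal P(\omega)/\mathrm{fin}$, use characteristic functions and the requirement $s(i)>t(i)$.

For the remaining cases we use:

\medskip\noindent$(\ast)$ It suffices to find $x_\alpha\in{}^\omega\lambda$ and closed sets $R_m\subseteq{}^\omega\lambda\times{}^\omega\lambda$ such that, for $\alpha\neq\beta$, we have $\alpha<\beta$ iff $(x_\alpha,x_\beta)\in\bigcup_{m<\omega}R_m$.

[Why? For $s,t\in{}^l\lambda$ let $g(s,t)$ be the least $m$ such that $m=l$ or $R_m$ contains a pair extending $(s,t)$. Along a pair of branches $g$ is non-decreasing, and it is bounded iff the pair is in $\bigcup_mR_m$. Let $S$ be the set of places where $g$ increases.]

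\medskip
Let $\{z_\alpha:\alpha<\theta\}$ be a Q-set. For each $\beta$, let $y_\beta$ be a code, with respect to a universal $F_\sigma$ set, of an $F_\sigma$ set containing $z_\alpha$ exactly when $\alpha<\beta$. Apply $(\ast)$ with $x_\alpha$ coding $(z_\alpha,y_\alpha)$.

For (C) we use the following facts from Shelah's pcf theory, see \cite{AM}. Let $\mathfrak a=\{\aleph_n:0<n<\omega\}$. As $\aleph_\omega$ is strong limit, $\theta=\max\mathrm{pcf}(\mathfrak a)$. The proper ideal $J=J_{<\theta}[\mathfrak a]$ is generated by one set for each smaller member of $\mathrm{pcf}(\mathfrak a)$, and $\prod\mathfrak a/J$ is $\theta$-directed. So there is a $<_J$-increasing sequence of length $\theta$. Since $\theta<\aleph_{\omega_1}$, the ideal $J$ is countably generated. Hence $<_J$ is a countable union of closed sets, and $(\ast)$ applies.
\end{proof}

\section{Pairs below the continuum}

Fix an uncountable cardinal $\theta$. By \cite{To87} there is a strong $d:[\omega_1]^2\to\omega$. For each $\delta\le\theta$ of cofinality $\aleph_1$ we shall split $\delta$ into countably many pieces, on each of which the new colouring imitates $d$.

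\begin{definition}
(1) For $\delta\le\theta$ of cofinality $\aleph_1$, fix an increasing sequence $\langle\delta_\xi:\xi<\omega_1\rangle$ cofinal in $\delta$. For $\alpha<\delta$ let $b_\delta(\alpha)=\min\{\xi:\alpha<\delta_\xi\}$.

(2) If $\alpha,\beta<\delta$ and $b_\delta(\alpha)\ne b_\delta(\beta)$, let $d_\delta(\alpha,\beta)=d(\{b_\delta(\alpha),b_\delta(\beta)\})$. Otherwise $d_\delta(\alpha,\beta)$ is undefined.

(3) In Definition \ref{grid}, take as rows the ordinals $\alpha<\theta$, as columns the ordinals $\delta$ from (1), and $D=\{(\alpha,\delta):\alpha<\delta\}$. The pair $(\{\alpha,\beta\},\{\delta,\delta'\})$ is a conflict when $d_\delta(\alpha,\beta)$ and $d_{\delta'}(\alpha,\beta)$ are defined and different.
\end{definition}

\begin{claim}\label{knaster}
This forcing $\bbP_K$ has the Knaster property.
\end{claim}

\begin{proof}
Let $\mathcal A$ be uncountable and uniform, with rows $\alpha^p_a$ and columns $\delta^p_b$. Shrinking $\mathcal A$, we may assume:
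\begin{enumerate}[(a)]
\item if $\delta$ is a root column and the conditions are defined at $(\alpha^p_a,\delta)$, then $p\mapsto b_\delta(\alpha^p_a)$ is constant or one-to-one;
\item if $\alpha,\beta$ are root rows, then for each $b$ the value $d_{\delta^p_b}(\alpha,\beta)$, or its being undefined, does not depend on $p$.
\end{enumerate}
Suppose that $p\ne q$ are in $\mathcal A$ and $p\cup q$ realizes a conflict $(\{\alpha,\beta\},\{\delta,\delta'\})$. We use \ref{uniform}(3).

\medskip\noindent\underline{Case (i)}: $\delta<\delta'$ are in the root, $\alpha=\alpha^p_a$ and $\beta=\alpha^q_{a'}$.

All rows in positions $a$ and $a'$ are below $\delta$, where $b_{\delta'}$ takes only countably many values. So by (a), $b_{\delta'}$ is constant in each of these two positions. The two constants differ, because $d_{\delta'}(\alpha,\beta)$ is defined.

If $b_\delta$ were one-to-one in both positions, the rows in each position would be cofinal in $\delta$. Since $b_{\delta'}$ is monotone, the two constants would then be equal. So $b_\delta$ is constant in one of the positions, say $a$. Then $\alpha^q_a$ has the same $b_\delta$-value and $b_{\delta'}$-value as $\alpha$. Hence $q$ realizes the conflict $(\{\alpha^q_a,\beta\},\{\delta,\delta'\})$, a contradiction.

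\medskip\noindent\underline{Case (ii)}: $\alpha,\beta$ are in the root, $\delta=\delta^p_b$ and $\delta'=\delta^q_{b'}$.

By (b), $p$ realizes the conflict $(\{\alpha,\beta\},\{\delta,\delta^p_{b'}\})$, a contradiction.
\end{proof}

\begin{conclusion}\label{below}
$\MA_\theta$, even for Knaster forcing notions only, implies $\theta\not\to[\aleph_1]^2_{\aleph_0}$.
\end{conclusion}

\begin{proof}
By \ref{knaster} and \ref{uniform}(1), there is a total function $m:D\to\omega$ realizing no conflict. Put $c(\alpha,\beta)=d_\delta(\alpha,\beta)$ if, for some $\delta$, this is defined and $m(\alpha,\delta)=m(\beta,\delta)$. The choice of $\delta$ does not matter. On all other pairs let $c$ be $0$.

Let $W\subseteq\theta$ have order type $\omega_1$, and let $\delta=\sup W$. On some uncountable $W'\subseteq W$, the function $m(\cdot,\delta)$ is constant and $b_\delta$ is one-to-one. So $c=d_\delta$ on $[W']^2$, and $c$ takes all values there.
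\end{proof}

\section{Pairs on the successor cardinal}

With $\MA_\kappa$ we cannot meet $\kappa^+$ dense sets at once. Instead we solve a similar problem on a tree of cardinality $\kappa$, and then treat its $\kappa^+$ branches one at a time.

\begin{hypothesis}\label{hyp3}
$\bfV\models\GCH+\square_\kappa$, where $\kappa\ge\aleph_2$ and $\cf(\kappa)\ne\aleph_1$. The universe $\bfV_1$ is a ccc extension of $\bfV$ satisfying $\MA_\kappa$.
\end{hypothesis}

In $\bfV$ fix a $\square_\kappa$-sequence $\langle C_\beta:\beta<\kappa^+\rangle$, with $C_{\alpha+1}=\{\alpha\}$. For $\alpha<\beta$, let $\Lambda(\alpha,\beta)$ be the largest limit point of $C_\beta$ which is $\le\alpha$, or $0$ if there is none. Todorcevic's function $\rho:[\kappa^+]^2\to\kappa$ is defined by $\rho(\alpha,\alpha)=0$ and
\begin{multline*}
\rho(\alpha,\beta)=\max\bigl(\{\otp(C_\beta\cap\alpha),\ \rho(\alpha,\min(C_\beta\setminus\alpha))\}\\
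\cup\{\rho(\xi,\alpha):\xi\in C_\beta\cap[\Lambda(\alpha,\beta),\alpha)\}\bigr).
\end{multline*}
Put $D^\beta_\nu=\{\alpha<\beta:\rho(\alpha,\beta)\le\nu\}$.

\begin{fact}\label{rho}
\begin{enumerate}[(a)]
\item $|D^\beta_\nu|\le|\nu|+\aleph_0$.
\item If $\alpha\in D^\beta_\nu$ then $D^\alpha_\nu=D^\beta_\nu\cap\alpha$.
\item If $\gamma$ is a limit point of $C_\beta$ and $\alpha<\gamma$, then $\rho(\alpha,\beta)=\rho(\alpha,\gamma)$.
\item If $\gamma\le\beta$ and $\gamma$ is a limit ordinal, then $\rho(\alpha,\beta)\ge\rho(\alpha,\gamma)$ for all large enough $\alpha<\gamma$.
\end{enumerate}
\end{fact}

\begin{proof}
Clauses (a) and (b) are in \cite[\S7.3]{To07}; clause (b) restates the two subadditivity inequalities for $\rho$. Clause (c) holds by the definition, as $C_\gamma=C_\beta\cap\gamma$.

We prove (d) by induction on $\beta$. By (c) we may assume that $\gamma<\beta$ and that $C_\beta\cap\gamma$ is bounded in $\gamma$. Let $\beta'=\min(C_\beta\setminus\gamma)$. Then $\rho(\alpha,\beta)\ge\rho(\alpha,\beta')$ for all large enough $\alpha<\gamma$, and the induction hypothesis applies to $\beta'$.
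\end{proof}

\begin{definition}
Work in $\bfV$.

(1) Let $x_\beta(\nu)=\otp(D^\beta_\nu)$ for $\nu<\kappa$. Write $t|\nu$ for $t\rest(\nu+1)$. Let $T_\nu=\{x_\beta|\nu:\beta<\kappa^+\}$, the nodes of \emph{level} $\nu$, and let $T=\bigcup_{\nu<\kappa}T_\nu$.

(2) A \emph{chart of level $\nu$} is a triple $\sigma=(\nu,Y,f)$ such that:
\begin{itemize}
\item $\nu<\kappa$, $Y\subseteq T_\nu$, $|Y|\le\aleph_1$ and $f:[Y]^2\to\nu+1$;
\item for each $\nu'<\nu$, some countable set $Z(\sigma,\nu')\subseteq Y$ meets every pair on which $f\le\nu'$.
\end{itemize}
Let $\Sigma$ be the set of charts.
\end{definition}

By \ref{rho}(a) and $\GCH$ we have $|T_\nu|\le(|\nu|+\aleph_0)^+$. Since $\kappa\ge\aleph_2$, it follows that $|T|\le\kappa$ and $|\Sigma|\le\kappa$. By \ref{rho}(b), the map $\alpha\mapsto x_\alpha|\nu$ is one-to-one on each $D^\delta_\nu$, and $\rho\le\nu$ on pairs from $D^\delta_\nu$.

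From now on we work in $\bfV_1$.

\begin{claim}\label{cover}
For every uncountable $W\subseteq\kappa^+$ there are an uncountable $W'\subseteq W$ and a chart $(\nu,Y,f)$ such that $\alpha\mapsto x_\alpha|\nu$ maps $W'$ one-to-one into $Y$, and
\[f(\{x_\alpha|\nu,x_\beta|\nu\})=\rho(\alpha,\beta)\quad\text{for }\alpha<\beta\text{ in }W'.\]
\end{claim}

\begin{proof}
We may assume $\otp(W)=\omega_1$. Let $\delta=\sup W$.

\medskip\noindent$(\ast)_1$ There is an increasing sequence $\langle\beta_\xi:\xi<\omega_1\rangle$ in $W$ such that $r_\xi=\rho(\beta_\xi,\delta)$ is constant or strictly increasing, and $\rho(\beta_\xi,\beta_\zeta)\ge r_\xi$ for $\xi<\zeta$.

[Why? Let $\langle\gamma_\zeta:\zeta<\omega_1\rangle$ be an increasing continuous sequence of limit points of $C_\delta$, cofinal in $\delta$. Let $\beta_\zeta=\min(W\setminus\gamma_\zeta)$. By \ref{rho}(c),(d), there is $\eta_\zeta<\gamma_\zeta$ such that $\rho(\alpha,\beta_\zeta)\ge\rho(\alpha,\delta)$ for all $\alpha\in(\eta_\zeta,\gamma_\zeta)$. By Fodor's lemma, one $\eta<\delta$ bounds $\eta_\zeta$ for uncountably many $\zeta$. Among these, pass to a subsequence on which $\eta<\beta_\xi<\gamma_\zeta$ for $\xi<\zeta$, and on which $r_\xi$ is constant or strictly increasing.]

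\medskip
Let $\nu=\sup_\xi r_\xi$. As $\cf(\kappa)\ne\aleph_1$ we have $\nu<\kappa$, and every $\beta_\xi$ belongs to $D^\delta_\nu$.

If $r_\xi$ is constant, put $\nu_\xi=\nu$ for all $\xi$. Otherwise let $\langle\nu_\xi:\xi<\omega_1\rangle\in\bfV$ be increasing and cofinal in $\nu$. Passing to a subsequence of the $\beta_\xi$, we may assume that $r_\xi\ge\nu_\xi$. By the ccc, there is a sequence $\langle X_\xi:\xi<\omega_1\rangle\in\bfV$ of countable subsets of $D^\delta_\nu$ with $\beta_\xi\in X_\xi$.

In $\bfV$, let $X=\bigcup_\xi X_\xi$. For $\alpha\in X$ let $r(\alpha)=\nu_\xi$, where $\xi$ is least with $\alpha\in X_\xi$. Put $Y=\{x_\alpha|\nu:\alpha\in X\}$, and for $\alpha<\beta$ in $X$ put
\[f(\{x_\alpha|\nu,x_\beta|\nu\})=\max\{\rho(\alpha,\beta),\ \min(r(\alpha),r(\beta))\}.\]
For $\nu'<\nu$, only countably many $\alpha$ have $r(\alpha)\le\nu'$. So $(\nu,Y,f)$ is a chart. For $\xi<\zeta$ we have $r(\beta_\xi)\le\nu_\xi\le r_\xi\le\rho(\beta_\xi,\beta_\zeta)$. Hence $W'=\{\beta_\xi:\xi<\omega_1\}$ is as required.
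\end{proof}

By \ref{below}, fix a strong colouring $d:[T]^2\to\omega$.

\begin{definition}
Let $\sigma=(\nu,Y,f)$ be a chart, and let each of $t,t'$ be a node of level $\ge\nu$ or one of the branches $x_\beta$. If $t|\nu$ and $t'|\nu$ are distinct members of $Y$, the \emph{report} of $\sigma$ on $t,t'$ is
\[\bigl(f(\{t|\nu,t'|\nu\}),\ d(\{t|\nu,t'|\nu\})\bigr).\]
Two charts \emph{disagree} on $t,t'$ when both have a report on $t,t'$, and the reports have the same first coordinate and different second coordinates.
\end{definition}

Note that two charts of the same level never disagree.

\begin{cruc}\label{pieces}
There are functions $m_\beta:\Sigma\to\omega$, for $\beta<\kappa^+$, such that if $\sigma$ and $\tau$ disagree on $x_\alpha,x_\beta$, \underline{then} $m_\alpha(\sigma)\ne m_\beta(\sigma)$ or $m_\alpha(\tau)\ne m_\beta(\tau)$.
\end{cruc}

\begin{proof}
In Definition \ref{grid}, take $T\times\omega$ as the set of rows and $\Sigma$ as the set of columns. Put $((t,i),\sigma)$ in $D$ when the level of $\sigma$ is at most that of $t$. The pair $(\{(t,i),(t',i')\},\{\sigma,\tau\})$ is a conflict when $\sigma$ and $\tau$ disagree on $t,t'$.

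\medskip\noindent$(\ast)_1$ $\bbP_K$ has the Knaster property.

[Why? Let $\mathcal A$ be uncountable and uniform, with rows $(t^p_a,i^p_a)$ and columns $\sigma^p_b$. Shrinking $\mathcal A$, we may assume the following.
\begin{enumerate}[(a)]
\item Let $\sigma,\tau$ be root columns of levels $\nu<\nu'$. If $t^p_a|\nu'\in Z(\tau,\nu)$ for one $p\in\mathcal A$, then $t^p_a|\nu'$ is the same for all $p\in\mathcal A$.
\item Let $(t,i),(t',i')$ be root rows. Whether $\sigma^p_b$ has a report $(\varrho^p_b,j^p_b)$ on $t,t'$ does not depend on $p$, and neither does $j^p_b$. Moreover, if $p\ne q$ and $\varrho^p_b=\varrho^q_{b'}$, then $\varrho^p_{b'}=\varrho^q_{b'}$.
\end{enumerate}
For (a) we use that $Z(\tau,\nu)$ is countable. For (b) we apply the $\Delta$-system lemma to the finite sets $\{\varrho^p_b:b<m\}$. Suppose that $p\cup q$ realizes a conflict, and use \ref{uniform}(3).

In case (i), root columns $\sigma,\tau$ disagree on $t^p_a,t^q_{a'}$. Their levels differ, say $\nu<\nu'$. The common first coordinate of the two reports is at most $\nu$. So one of $t^p_a|\nu'$ and $t^q_{a'}|\nu'$ belongs to $Z(\tau,\nu)$, say the first. By (a), $t^q_a|\nu'=t^p_a|\nu'$. Hence $q$ realizes a conflict in its rows $a,a'$, a contradiction.

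In case (ii), the columns $\sigma^p_b$ and $\sigma^q_{b'}$ disagree on the nodes of two root rows. By (b), $\sigma^p_{b'}$ has the same report on these nodes as $\sigma^q_{b'}$. Hence $p$ realizes a conflict, again a contradiction.]

\medskip\noindent$(\ast)_2$ There are functions $m_{t,i}$, for $(t,i)\in T\times\omega$, from the charts of level at most that of $t$ into $\omega$, such that:
\begin{itemize}
\item[$\bullet_1$] the function $((t,i),\sigma)\mapsto m_{t,i}(\sigma)$ realizes no conflict;
\item[$\bullet_2$] if $t,t'$ have level $\ge\nu$ and $t|\nu=t'|\nu$, then for every $i$ and every finite set $u$ of charts of level $\le\nu$, there is $i'$ with $m_{t',i'}\rest u=m_{t,i}\rest u$.
\end{itemize}

[Why? Apply $\MA_\kappa$ to $\bbP_K$. There are at most $\kappa$ instances of $\bullet_2$, and each can be secured densely. Indeed, extend a given condition so that it is defined on $\{(t,i)\}\times u$, and copy these values to an unused row $(t',i')$. No chart from $u$ has a report on $t,t'$. Any other conflict realized by the new row would already be realized by the row $(t,i)$.]

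\medskip
Fix $\beta<\kappa^+$. Let $\bbQ_\beta$ be the set of finite functions $q$ such that $q\subseteq m_{x_\beta|\nu,i}$ for some $\nu$ and $i$, ordered by reverse inclusion. By $\bullet_2$, for $q\in\bbQ_\beta$ we can use any $\nu$ which bounds the levels of the charts in $\dom(q)$.

\medskip\noindent$(\ast)_3$ $\bbQ_\beta$ is ccc, and for each chart $\sigma$ the conditions defined at $\sigma$ are dense.

[Why? As $\cf(\kappa)\ne\aleph_1$, among any $\aleph_1$ conditions there are uncountably many for which the same $\nu$ works. Two of them have the same $i$, and so are compatible. For density, choose $\nu$ at least the level of $\sigma$.]

\medskip
By $\MA_\kappa$, there is $m_\beta:\Sigma\to\omega$ all of whose finite restrictions are in $\bbQ_\beta$. Given $\alpha,\beta,\sigma,\tau$ as in the claim, let $\nu$ bound the levels of $\sigma$ and $\tau$. On $\{\sigma,\tau\}$, the function $m_\alpha$ agrees with some $m_{x_\alpha|\nu,i}$, and $m_\beta$ agrees with some $m_{x_\beta|\nu,i'}$. So we are done by $\bullet_1$.
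\end{proof}

\begin{conclusion}\label{succ}
Under Hypothesis \ref{hyp3}, $\bfV_1\models\kappa^+\not\to[\aleph_1]^2_{\aleph_0}$.
\end{conclusion}

\begin{proof}
For $\alpha<\beta$, put $c(\alpha,\beta)=j$ if some chart $\sigma$ with $m_\alpha(\sigma)=m_\beta(\sigma)$ has the report $(\rho(\alpha,\beta),j)$ on $x_\alpha,x_\beta$. By \ref{pieces} there is at most one such $j$. If there is none, put $c(\alpha,\beta)=0$.

Let $W$ be uncountable, and take $W'$ and $\sigma=(\nu,Y,f)$ from \ref{cover}. Shrink $W'$ to an uncountable set on which $m_\alpha(\sigma)$ is constant. On this set $c(\alpha,\beta)=d(\{x_\alpha|\nu,x_\beta|\nu\})$, and the nodes are distinct. As $d$ is strong, $c$ takes all values there.
\end{proof}

\section{The threshold is exact}

\begin{hypothesis}
$\GCH$ holds, $\kappa$ is regular, and $|\alpha|^{\aleph_0}<\kappa$ for all $\alpha<\kappa$. Put $\mu=\kappa^+$.
\end{hypothesis}

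\begin{definition}\label{iter}
(1) An \emph{iteration} is a sequence $\bfq=\langle A_\beta,\dot\bbQ_\beta:\beta<\lg(\bfq)\rangle$ with $\lg(\bfq)\le\mu$, satisfying the following. We call $B\subseteq\lg(\bfq)$ \emph{closed} when $\beta\in B$ implies $A_\beta\subseteq B$.
\begin{enumerate}[(a)]
\item $A_\beta\subseteq\beta$ is closed, and $|A_\beta|<\kappa$.
\item $\dot\bbQ_\beta$ is a $\bbP_{A_\beta}$-name of a forcing notion whose universe is a given non-zero ordinal below $\kappa$, and $\bbP_\beta$ forces that it is ccc.
\item For closed $B$, the members of $\bbP_B$ are the functions $p$ with finite domain contained in $B$ such that each $p(\beta)$ is a $\bbP_{A_\beta}$-name of a member of $\dot\bbQ_\beta$, given by a countable antichain.
\item $q\le p$ iff $\dom(p)\subseteq\dom(q)$ and $q\rest A_\beta\Vdash q(\beta)\le p(\beta)$ for every $\beta\in\dom(p)$.
\end{enumerate}

(2) $\bbS$ is the set of iterations of length $<\mu$, ordered by end-extension.
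\end{definition}

We use the standard properties of such iterations. The sequence $\langle\bbP_\beta\rangle$ is a finite support iteration of ccc forcing notions. If $B$ is closed and $|B|<\kappa$, then $|\bbP_B|<\kappa$. Every set of fewer than $\kappa$ coordinates is contained in such a $B$. Directly from the definition we have:

\medskip\noindent$\boxplus$ If $B$ is closed, $q\in\bbP_B$ and $q\le p\rest B$, then $q\cup p\rest(\dom(p)\setminus B)$ extends both $p$ and $q$.

\medskip\noindent
In particular $\bbP_B$ is a complete suborder.

Suppose that $G$ is generic for $\bbP_\gamma$ and $B$ is closed. We order the conditions with domain in $B\setminus\gamma$ by letting $q\le p$ when $r\cup q\le p$ for some $r\in G$. This is the quotient of $\bbP_{B\cup\gamma}$ by $G$. It depends only on $G\cap\bbP_{B\cap\gamma}$, and $\boxplus$ holds for it as well.

\begin{cruc}\label{step}
Let $\bfq$ be an iteration of length $\mu$, and let $\dot c$ be a $\bbP_\mu$-name of a function from $[\mu]^2$ to $k<\omega$. Let $E\subseteq\mu$ be a club such that $\dot c\rest[\gamma]^2$ is a $\bbP_\gamma$-name for each $\gamma\in E$.

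\underline{Then} for some $\gamma\in E$, it is forced by $\bbP_\gamma$ that some ccc forcing notion of cardinality $\aleph_1$ adds an uncountable subset of $\gamma$ on whose pairs $\dot c$ takes at most two values.
\end{cruc}

\begin{proof}
Let $\chi$ be large, and let $M\prec(\mathcal H(\chi),\in)$ contain $\bfq,\dot c,E$, with $|M|=\kappa$ and ${}^{<\kappa}M\subseteq M$. Put $\delta=M\cap\mu$. Then $\cf(\delta)=\kappa$.

\medskip\noindent$(\ast)_1$ We can choose $B_\xi,\gamma_\xi,\alpha_\xi,\pi_\xi$ for $\xi<\kappa$ so that:
\begin{enumerate}[(a)]
\item the $B_\xi$ are closed sets of cardinality $<\kappa$, increasing and continuous, with $B_0=\emptyset$;
\item the $\gamma_\xi\in E\cap\delta$ are increasing and continuous, $B_\xi\cap\delta\subseteq\gamma_\xi$, and $\gamma_\xi\le\alpha_\xi<\gamma_{\xi+1}$;
\item $\dot c(\alpha_\xi,\delta)$ is a $\bbP_{B_{\xi+1}}$-name;
\item $\pi_\xi$ is an order preserving isomorphism from the iteration on $B_\xi$ onto the iteration on a closed set, which fixes $B_\xi\cap\delta$ pointwise and maps $B_\xi\setminus\delta$ into $[\gamma_\xi,\gamma_{\xi+1})$;
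\item $\pi_\xi$ maps $\dot c(\alpha_\eta,\delta)$ to $\dot c(\alpha_\eta,\alpha_\xi)$ for every $\eta<\xi$.
\end{enumerate}

[Why? Suppose that $B_\xi$ and $\gamma_\xi$ are given. Consider the iteration on $B_\xi$, with the names $\dot c(\alpha_\eta,\delta)$ for $\eta<\xi$. Its isomorphism type over $B_\xi\cap\delta$ belongs to $M$, as ${}^{<\kappa}M\subseteq M$. The ordinal $\delta$ and the set $B_\xi\setminus\delta$ realize this type above $\gamma_\xi$. By elementarity it is realized above $\gamma_\xi$ inside $M$, which gives $\alpha_\xi$ and $\pi_\xi$. Then choose $B_{\xi+1}$, and then $\gamma_{\xi+1}$.]

\medskip
Below, $G$ denotes the generic filter and $G_\beta=G\cap\bbP_\beta$. Let $\bbR_\xi$ be the quotient consisting of the conditions with domain in $B_\xi\setminus\delta$. Its order is determined by $G_{\gamma_\xi}$. Put
\[g_\xi=\{s\in\bbR_\xi:\pi_\xi(s)\in G\}.\]

Say that $s\in\bbR_{\xi+1}$ \emph{gives $\xi$ the colour $\ell$} if $r\cup s\Vdash\dot c(\alpha_\xi,\delta)=\ell$ for some $r\in G\cap\bbP_{B_{\xi+1}\cap\delta}$. Say that $s\in\bbR_\xi$ is \emph{$\ell$-safe for $\xi$} if every extension of $s$ in $\bbR_\xi$ has an extension in $\bbR_{\xi+1}$ giving $\xi$ the colour $\ell$. Both notions are determined by $G_{\gamma_{\xi+1}}$.

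\medskip\noindent$(\ast)_2$ There are $U\subseteq\kappa$ of order type $\omega_1$ and a countable set $C\in\bfV$ with the following property. For each $\xi\in U$ we have $C\subseteq\bbR_\xi$, and it is forced that the members of $C$ which are $\ell$-safe for $\xi$, for some $\ell$, form a predense subset of $\bbR_\xi$.

[Why? The safe conditions are dense in $\bbR_\xi$. Otherwise, in $k$ steps we would reach a condition none of whose extensions in $\bbR_{\xi+1}$ gives $\xi$ any colour. Since $\bbP_\delta$ is ccc and forces that $\bbR_\xi$ is ccc, there is a countable $C_\xi\in\bfV$ as required for the single index $\xi$. If $\cf(\xi)=\aleph_1$, then $C_\xi\subseteq\bbR_\eta$ for some $\eta<\xi$. As $|\bbR_\eta|^{\aleph_0}<\kappa$, Fodor's lemma makes $C_\xi$ constant on a stationary set. Let $U$ consist of its first $\omega_1$ members.]

\medskip
Let $\gamma=\sup\{\gamma_\xi:\xi\in U\}$, so $\gamma\in E$.

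Fix $\xi\in U$ and work in $\bfV[G_{\gamma_\xi}]$. Let $\bbP^\xi$ be the quotient consisting of the conditions with domain in $[\gamma_\xi,\gamma_{\xi+1})$. For $p\in\bbP^\xi$ let
\[p^\flat=\pi_\xi^{-1}(p\rest\ran(\pi_\xi))\in\bbR_\xi.\]
By $\boxplus$, if $s$ is compatible with $p^\flat$ then $\pi_\xi(s)$ is compatible with $p$.

An \emph{$(i,j)$-splitting} of $p$ consists of $p^0,p^1\le p$ in $\bbP^\xi$ and $s^0,s^1\in C$ such that:
\begin{itemize}
\item $p^0\le\pi_\xi(s^0)$, and $p^0$ forces that $s^1$ is $i$-safe for $\xi$;
\item $p^1\le\pi_\xi(s^1)$, and $p^1$ forces that $s^0$ is $j$-safe for $\xi$.
\end{itemize}

\noindent$(\ast)_3$ Every $p\in\bbP^\xi$ has an $(i,j)$-splitting for some $i,j<k$.

[Why? By $(\ast)_2$, there are $p'\le p$, $i<k$ and $s^1\in C$ compatible with $p^\flat$, such that $p'$ forces that $s^1$ is $i$-safe. Take a common extension of $p$ and $\pi_\xi(s^1)$. By $(\ast)_2$ again, it has an extension $p^1$ forcing that some $s^0\in C$, compatible with $(p')^\flat$, is $j$-safe for some $j$. Let $p^0$ extend $p'$ and $\pi_\xi(s^0)$.]

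\medskip
Let $X_{ij}$ be the set of $\xi\in U$ such that $G$ contains a member of $\bbP^\xi$ all of whose extensions have an $(i,j)$-splitting. A splitting of an extension of $p$ is also a splitting of $p$, and there are only finitely many pairs $(i,j)$. So $(\ast)_3$ and genericity give $U=\bigcup_{i,j<k}X_{ij}$.

In $\bfV[G_\gamma]$, let $\bbQ_{ij}$ be the set of finite $w\subseteq X_{ij}$, ordered by reverse inclusion, such that for all distinct $\eta,\xi\in w$:
\begin{itemize}
\item[$\bullet_1$] $c(\alpha_\eta,\alpha_\xi)\in\{i,j\}$;
\item[$\bullet_2$] some $s\in C\cap g_\xi$ is $i$-safe or $j$-safe for $\eta$.
\end{itemize}
Note that $\bullet_2$ is required both for $\eta<\xi$ and for $\eta>\xi$.

It suffices to show that each $\bbQ_{ij}$ is ccc. Indeed, some $X_{ij}$ is uncountable, and its singletons are conditions. So by the ccc, some condition in $\bbQ_{ij}$ forces that the union of the generic filter is uncountable, and we force below that condition.

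Suppose that $p_*\in\bbP_\gamma$ forces that $\langle\dot w_\iota:\iota<\omega_1\rangle$ is an antichain in $\bbQ_{ij}$. Choose $p_\iota\le p_*$ in $\bbP_\gamma$ forcing $\dot w_\iota=w_\iota$ and deciding, for each ordered pair $(\eta,\xi)$ from $w_\iota$, a witness $s$ to $\bullet_2$ and the colour for which it is safe. We may assume $p_\iota\le\pi_\xi(s)$ for these witnesses. Thinning out, we have $w_\iota=w\cup u_\iota$, where the $u_\iota$ have the same size and $w<u_\iota<u_{\iota'}$ for $\iota<\iota'$.

\medskip\noindent$(\ast)_4$ For each $\iota$ there are $p^0_\iota,p^1_\iota\le p_\iota$ in $\bbP_\gamma$ with the same restriction to $\gamma_{\min u_\iota}$, and there are $s^0_\xi,s^1_\xi\in C$ for $\xi\in u_\iota$, such that:
\begin{itemize}
\item $p^0_\iota\le\pi_\xi(s^0_\xi)$, and $p^0_\iota$ forces that $s^1_\xi$ is $i$-safe for $\xi$;
\item $p^1_\iota\le\pi_\xi(s^1_\xi)$, and $p^1_\iota$ forces that $s^0_\xi$ is $j$-safe for $\xi$.
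\end{itemize}

[Why? Start with two copies of $p_\iota$, and treat the members $\xi$ of $u_\iota$ in decreasing order. When we reach $\xi$, the two conditions have the same restriction $p$ to $\gamma_{\xi+1}$, and $p$ forces $\xi\in X_{ij}$. So some $r\le p\rest\gamma_\xi$ in $\bbP_{\gamma_\xi}$ forces that specific $p^0,p^1,s^0,s^1$ form an $(i,j)$-splitting of $p\rest[\gamma_\xi,\gamma_{\xi+1})$. Replace $p$ by $r\cup p^0$ in the first condition, and by $r\cup p^1$ in the second.]

\medskip
Let $F_\iota$ be the set of $\xi$ such that, for some $\zeta\in u_\iota$ above $\xi$, the domain of $p^1_\iota$ meets $\pi_\zeta[B_{\xi+1}\setminus(B_\xi\cup\delta)]$. This set is finite. Using the $\Delta$-system lemma for the sets $F_\iota$, thin out again so that:
\begin{enumerate}[(a)]
\item the witnesses to $\bullet_2$ for pairs from $u_\iota$, their colours, and the conditions $s^0_\xi,s^1_\xi$ depend only on positions in $u_\iota$, and not on $\iota$;
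\item if $\iota<\iota'$, then $u_\iota\cap F_{\iota'}=\emptyset$ and $\dom(p^0_\iota)\subseteq\gamma_{\min u_{\iota'}}$.
\end{enumerate}

As $\bbP_\gamma$ is ccc, there are $\iota<\iota'$ such that $p^0_\iota$ and $p^0_{\iota'}$ are compatible. By $(\ast)_4$, the condition $p^0_\iota$ is compatible with $p^1_{\iota'}\rest\gamma_{\min u_{\iota'}}$. We build a generic filter containing $p^0_\iota$ and $p^1_{\iota'}$, starting from a generic filter for $\bbP_{\gamma_{\min u_{\iota'}}}$ which contains these two compatible conditions.

Any filter so obtained satisfies $\bullet_2$ for $\xi\in u_\iota$ and $\zeta\in u_{\iota'}$, in both directions. If $\xi$ and $\zeta$ have different positions in their blocks, this holds by (a). If they have the same position, it holds by (a) and $(\ast)_4$. It remains to secure $\bullet_1$.

Treat the members $\zeta$ of $u_{\iota'}$ in increasing order. Suppose that $G_{\gamma_\zeta}$ has been chosen and contains $p^0_\iota$ and $p^1_{\iota'}\rest\gamma_\zeta$. Let $p=p^1_{\iota'}\rest[\gamma_\zeta,\gamma_{\zeta+1})$ and $s=p^\flat\in\bbR_\zeta$. As just noted, for each $\xi\in u_\iota$ the condition $s$ extends some $t_\xi\in C$ which is $\ell_\xi$-safe for $\xi$, with $\ell_\xi\in\{i,j\}$.

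\medskip\noindent$(\ast)_5$ Some $s'\le s$ in $\bbR_\zeta$ is such that, for every $\xi\in u_\iota$, the restriction $s'\rest B_{\xi+1}$ gives $\xi$ the colour $\ell_\xi$.

[Why? Treat the $\xi\in u_\iota$ in increasing order, changing the condition at step $\xi$ only inside $B_{\xi+1}$. By (b), when we reach $\xi$ the domain of the current condition misses $B_{\xi+1}\setminus B_\xi$. So its restriction to $B_{\xi+1}$ belongs to $\bbR_\xi$ and extends $t_\xi$. By safety, this restriction has an extension in $\bbR_{\xi+1}$ giving $\xi$ the colour $\ell_\xi$. Now apply $\boxplus$.]

\medskip
The condition $\pi_\zeta(s')$ is compatible with $p$. By $(\ast)_1$(e), it forces $\dot c(\alpha_\xi,\alpha_\zeta)=\ell_\xi$ for all $\xi\in u_\iota$. Continue the generic filter through a common extension of $\pi_\zeta(s')$ and $p$, and then through the next part of $p^1_{\iota'}$.

At the end, $G_\gamma$ contains $p_\iota$ and $p_{\iota'}$, and $w_\iota\cup w_{\iota'}\in\bbQ_{ij}$. This contradicts the choice of $p_*$.
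\end{proof}

\begin{conclusion}\label{pos}
Force with $\bbS$, and then with the limit $\bbP_\mu$ of the generic iteration. The extension satisfies $\MA_{<\kappa}$ and $2^{\aleph_0}=\mu\to[\aleph_1]^2_{k,2}$ for all finite $k$.
\end{conclusion}

\begin{proof}
The forcing $\bbS$ is $({<}\mu)$-complete and has cardinality $\mu$, and $\bbP_\mu$ is ccc of cardinality $\mu$. So cardinals are preserved and $2^{\aleph_0}=\mu$. Every name of a ccc forcing notion of cardinality $<\kappa$ depends on fewer than $\kappa$ coordinates. Hence, by density in $\bbS$, it is used as an iterand unboundedly often. This gives $\MA_{<\kappa}$.

Let $\bfq_0\in\bbS$ force that $\dot c$ is a $\bbP_\mu$-name of a function from $[\mu]^2$ to $k$. In $\bfV$, choose a continuous sequence $\langle\bfq_\varepsilon:\varepsilon<\mu\rangle$ of longer and longer conditions, such that $\bfq_{\varepsilon+1}$ decides $\dot c\rest[\lg(\bfq_\varepsilon)]^2$ as a name for its own iteration. The union is an iteration of length $\mu$, and the decided parts form a name of a colouring for it.

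Apply \ref{step} to these objects, with $E=\{\lg(\bfq_\varepsilon):\varepsilon<\mu\text{ is a limit ordinal}\}$. We get $\gamma=\lg(\bfq_\varepsilon)$ and a $\bbP_\gamma$-name of a ccc forcing notion of cardinality $\aleph_1<\kappa$. Append a copy of it with universe $\omega_1$ to $\bfq_\varepsilon$. The resulting member of $\bbS$ extends $\bfq_0$, and forces that in the final model $\dot c$ takes at most two values on the pairs of some uncountable set.
\end{proof}

\begin{thebibliography}{Sh1258}

\bibitem[AM]{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem[DS]{DS} K. Devlin and S. Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. 29 (1978), 239--247.

\bibitem[EH]{EH} P. Erd\H{o}s and A. Hajnal, \emph{Unsolved problems in set theory}, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 17--48.

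\bibitem[Sh276]{Sh276} S. Shelah, \emph{Was Sierpi\'nski right? I}, Israel J. Math. 62 (1988), 355--380.

\bibitem[Sh288]{Sh288} S. Shelah, \emph{Strong partition relations below the power set: consistency; was Sierpi\'nski right? II}, Colloq. Math. Soc. J\'anos Bolyai 60 (1992), 637--668.

\bibitem[Sh546]{Sh546} S. Shelah, \emph{Was Sierpi\'nski right? IV}, J. Symbolic Logic 65 (2000), 1031--1054.

\bibitem[Sh1258]{Sh1258} S. Shelah, \emph{Consistency of square bracket partition relation}, arXiv:2601.02923.

\bibitem[To87]{To87} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem[To89]{To89} S. Todorcevic, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem[To94]{To94} S. Todorcevic, \emph{Some partitions of three-dimensional combinatorial cubes}, J. Combin. Theory Ser. A 68 (1994), 410--437.

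\bibitem[To07]{To07} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\bibitem[TZ]{TZ} S. Todorcevic and J. Zhang, \emph{Stepping up to higher dimensions}, arXiv:2611.35292.

\bibitem[VW]{VW} B. Veli\v{c}kovi\'c and W. H. Woodin, \emph{Complexity of reals in inner models of set theory}, Ann. Pure Appl. Logic 92 (1998), 283--295.

\end{thebibliography}

\end{document}
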